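\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\MTW}{MTW}
\newcommand{\cexp}{\text{c-exp}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the Lee-Li criterion]{A short proof of the Lee-Li criterion for the Ma-Trudinger-Wang conditions on space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Li characterized the functions $l$ for which the cost $l\circ d$ on a space of constant curvature satisfies the weak or the strong Ma-Trudinger-Wang condition. We give a short proof of their criterion which treats all dimensions at once. It also shows that their additional inequality in dimensions greater than two follows from the others, so the criterion does not depend on the dimension. Their examples are recovered in a few lines.
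\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu$ and $\nu$ on a manifold $M$ and a cost $c:M\times M\to\Real$, optimal transportation asks for a map $\varphi$ with $\varphi_*\mu=\nu$ for which
\[
\int_M c(x,\varphi(x))\,d\mu(x)
\]
is least. The smoothness of this map is governed by the Ma-Trudinger-Wang (MTW) conditions, recalled in Section 2. They lead to a priori estimates \cite{MaTrWa,TrWa}, and continuity can fail without the weaker of them \cite{Lo1}.

Let $c=l\circ d$, where $d$ is the distance function of a space of constant curvature. Lee and Li \cite[Theorems 5.2 and 5.3]{LeLi} reduced the MTW conditions for $c$ to inequalities among four functions $\alpha,\beta,\gamma,\delta$ of one variable. They express the MTW curvature through the Jacobi map of \cite{LeMc}, compute it for arbitrary pairs of vectors by twice differentiating a moving orthogonal decomposition, and then argue separately for surfaces and for higher dimensions. Related computations were made by von Nessi \cite{vN} on the sphere, using stereographic projection, and by Turnquist \cite{Tu} on $S^2$ and $\Real^n$. Nguyen \cite{Ng} obtained a criterion on the sphere and the hyperboloid from the Gauss-Codazzi equation.

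We prove both theorems of Lee and Li together (Theorem \ref{main}), using three observations.
\begin{enumerate}
\item In terms of $v=-\nabla_xc$, the Hessian of $c$ is $B(|v|)|u|^2+C(|v|)\ip uv^2$. The MTW conditions only move $v$ orthogonally to $u$. Hence $\ip uv$ stays constant, and only two radial functions have to be differentiated.
\item The resulting curvature is affine in $\ip uv^2$, so it suffices to check two end values. One of them is the curvature in dimension two.
\item The other end value is a weighted mean of $\gamma$ and $\delta$, and $\delta$ is itself an average of $\gamma$. Its sign is therefore automatic.
\end{enumerate}
No Jacobi fields or moving decompositions appear, and there is no division into cases by dimension. No result of \cite{LeLi} is used.

Some ingredients are old. The Hessian formula is classical. It is equivalent to \cite[Theorem 3.2 and Lemma 4.2]{LeLi}, and it is the starting point of \cite{vN}. We derive it in the standard linear models, which were used for related purposes in \cite{Li,Ng}. Discarding multiples of $v\otimes v$ by orthogonality is familiar from the examples of \cite{MaTrWa,TrWa}. A linearized form of the passage from $\gamma$ to $\delta$ occurs in the proof of \cite[Theorem 6.1]{LeLi}. Our contribution is the combination of these steps into a short proof of the general criterion. We are not aware of an earlier statement that this criterion is independent of the dimension.

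The same formulas give quick proofs of the examples announced in the introduction of \cite{LeLi}.

\begin{thm}\label{eg1}
In constant curvature $-1$, the strong MTW condition holds for $-\cosh d$ and $-\log(1+\cosh d)$, and the weak one holds for $\pm\log\cosh d$. In constant curvature $1$, the strong MTW condition holds for $-\log(1+\cos d)$.
\end{thm}

The last cost is a form of the reflector antenna cost; see \cite{Lo2}.

\begin{thm}\label{eg2}
Let $\rho>0$. For every sufficiently small $\eps>0$, the cost $\frac12|x-y|^2-\eps|x-y|^4$ on $\Real^n$ satisfies the strong MTW condition wherever $|x-y|\le\rho$.
\end{thm}

\section{Background: Costs depending on the distance}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ and constant sectional curvature $K\in\{-1,0,1\}$. It need not be simply connected. We write $D\in(0,\infty]$ for its diameter and $\cut(M)\subset M\times M$ for its cut locus. Vectors and covectors are identified by the metric.

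Fix $0<R\le D$ and a smooth even function $l$ on $(-R,R)$ such that $l''$ never vanishes. We consider $c=l\circ d$ on the open set
\[
N=\{(x,y)\notin\cut(M):\ d(x,y)<R\}.
\]
The setting of \cite{LeLi} is $R=D$, for which $N$ is the whole complement of the cut locus. Put
\[
Z=\lim_{r\to R}|l'(r)|\in(0,\infty],\qquad h=(l')^{-1}:(-Z,Z)\to(-R,R).
\]
The function $h$ is smooth and odd. The following standard facts, which include the conditions \textbf{(A0)}--\textbf{(A2)} of \cite{LeLi}, are checked in the appendix.

\begin{prop}\label{basic}
The cost $c$ is smooth on $N$. For each $x$, the map $y\mapsto v=-\nabla_xc(x,y)$ is a diffeomorphism from $\{y:(x,y)\in N\}$ onto an open subset of $T_xM$. Moreover $|v|=|l'(d(x,y))|$, and the values of $|v|$ on $N$ fill the interval $[0,Z)$.
\end{prop}

The inverse of this map is denoted by $\cexp_x$.

\begin{defn}
For $v$ in the domain of $\cexp_x$ and $u,w\in T_xM$, the \emph{MTW curvature} is
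\[
\MTW(u,v,w)=-\frac32\,\partial_s^2\partial_t^2\Big|_{s=t=0}c\bigl(\exp_x(tu),\cexp_x(v+sw)\bigr).
\]
\end{defn}

The geodesic may be replaced by any curve with the same initial velocity, since this changes the second $t$-derivative by an affine function of $s$. The curvature is homogeneous of degree two in $u$ and in $w$, so the MTW conditions on $N$ can be stated as follows.
\begin{itemize}
\item \textbf{(A3w) Weak condition:} $\MTW(u,v,w)\ge0$ for all $x$ and $v$ as above and all orthonormal pairs $u,w$.
\item \textbf{(A3s) Strong condition:} the same with strict inequality.
\end{itemize}
These conditions are pointwise. They hold on $N$ exactly when they hold on every product of open sets contained in $N$.

\section{The Ma-Trudinger-Wang curvature and the Hessian}

Let $S(r)$ be $\sinh r$, $r$ or $\sin r$ according as $K=-1$, $0$ or $1$. On $(-Z,Z)$ define
\[
A(z)=\frac1{h'(z)},\qquad B(z)=z\,\frac{S'(h(z))}{S(h(z))},\qquad C(z)=\frac{A(z)-B(z)}{z^2}.
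\]
The functions $A$ and $B$ are smooth and even, with $A(0)=B(0)=l''(0)$. Hence $C$ is smooth and even too. The four functions of Lee and Li are
\begin{gather*}
\alpha=A''-\frac{4(A'-B')}{z}+\frac{6(A-B)}{z^2},\qquad
\beta=\frac{A'}{z}-\frac{2(A-B)}{z^2},\\
\gamma=B'',\qquad \delta=\frac{B'}{z}.
\end{gather*}
The product rule, applied to $C=z^{-2}(A-B)$, gives
\begin{equation}\label{coeff}
\alpha-\gamma=z^2C'',\qquad \beta-\delta=zC'.
\end{equation}
In particular, all four extend continuously to $z=0$ with the value $B''(0)$.

\begin{lem}\label{hess}
If $y=\cexp_x(v)$, then
\[
\frac{d^2}{dt^2}\Big|_{t=0}c(\exp_x(tu),y)=B(|v|)\,|u|^2+C(|v|)\,\ip uv^2 .
\]
\end{lem}

\begin{proof}
Assume $|u|=1$, and let $r(t)=d(\exp_x(tu),y)$. If $y=x$, then $v=0$ and $l(r(t))=l(t)$, so the claim is clear. Let $y\ne x$. Since $(x,y)\notin\cut(M)$, we may compute $r(t)$ for small $t$ in the universal cover.

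For $K=0$, we have $\frac{d^2}{dt^2}(r^2/2)=1$. For $K=\pm1$, use the unit sphere or the hyperboloid. There $S'(r)$, which is $\cos r$ or $\cosh r$, is a linear function of the moving point $X=\exp_x(tu)$, and $\ddot X=-KX$. So $\frac{d^2}{dt^2}S'(r)=-KS'(r)$. In all three cases, the equation reads $S(r)\ddot r=S'(r)(1-\dot r^2)$. Therefore
\[
\frac{d^2}{dt^2}\,l(r)=l''(r)\,\dot r^2+l'(r)\frac{S'(r)}{S(r)}(1-\dot r^2)=B+(A-B)\,\dot r^2,
\]
with $A$ and $B$ evaluated at $l'(r)$. At $t=0$ we have $l'(r)=\pm|v|$ and $l'(r)\dot r=-\ip uv$. As $A$ and $B$ are even, the lemma follows.
\end{proof}

\begin{prop}\label{formula}
Write $v=ze$ with $z\ge0$ and $|e|=1$. For an orthonormal pair $u,w$, put
\[
a=\ip we^2,\qquad b=1-a,\qquad p=\ip ue^2.
\]
Then, with $\alpha,\beta,\gamma,\delta$ evaluated at $z$,
\begin{equation}\label{Q}
-\tfrac23\MTW(u,v,w)=(1-p)(\gamma a+\delta b)+p\,(\alpha a+\beta b).
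\end{equation}
\end{prop}

\begin{proof}
Since $u\perp w$, the quantity $\ip u{v+sw}^2=pz^2$ does not depend on $s$. By Lemma \ref{hess}, the left side of \eqref{Q} is
\[
\frac{d^2}{ds^2}\Big|_{s=0}\Bigl[B(|v+sw|)+pz^2\,C(|v+sw|)\Bigr].
\]
For a smooth even function $f$, the chain rule gives
\[
\frac{d^2}{ds^2}\Big|_{s=0}f(|v+sw|)=f''(z)\,a+\frac{f'(z)}z\,b,
\]
where both sides are $f''(0)$ if $z=0$. We obtain $\gamma a+\delta b+p\,(z^2C''a+zC'b)$, which is the right side of \eqref{Q} by \eqref{coeff}.
\end{proof}

\section{The Ma-Trudinger-Wang conditions in all dimensions}

In the next theorem, (i)$\Leftrightarrow$(ii) for $n=2$ is Theorem 5.2 of \cite{LeLi}, and (i)$\Leftrightarrow$(iii) for $n>2$ is Theorem 5.3 there.

\begin{thm}\label{main}
In every dimension $n\ge2$, the following are equivalent.
\begin{enumerate}
\item[(i)] The cost $l\circ d$ satisfies \textbf{(A3w)} on $N$.
\item[(ii)] $\beta,\gamma\le0$ and $\alpha+\delta\le2\sqrt{\beta\gamma}$ on $[0,Z)$.
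\item[(iii)] $\beta,\gamma,\delta\le0$ and $\alpha+\delta\le2\sqrt{\beta\gamma}$ on $[0,Z)$.
\end{enumerate}
They remain equivalent if \textbf{(A3w)} is replaced by \textbf{(A3s)} and all inequalities are made strict.
\end{thm}

\begin{proof}
For fixed $z$ and $a$, the right side of \eqref{Q} is an affine function of $p$. Bessel's inequality gives $0\le p\le b$. The values at $p=0$ and $p=b$ are, respectively,
\[
L(a)=\gamma a+\delta b,\qquad P(a)=\gamma a^2+(\alpha+\delta)ab+\beta b^2 .
\]

The inequalities in (ii) say precisely that $P\le0$ on $[0,1]$, and the strict ones that $P<0$ on $[0,1]$. Indeed, $P(0)=\beta$ and $P(1)=\gamma$. If these are nonpositive and $0<a<1$, then
\[
\frac{P(a)}{ab}=\alpha+\delta-\Bigl(|\gamma|\frac ab+|\beta|\frac ba\Bigr).
\]
The infimum of the bracket is $2\sqrt{\beta\gamma}$, and it is attained when $\beta\gamma>0$.

(i)$\Rightarrow$(ii). Every $z\in[0,Z)$ occurs, by Proposition \ref{basic}. Choose a unit vector $e'\perp e$. For any $a\in[0,1]$, the orthonormal pair $u=\sqrt b\,e-\sqrt a\,e'$, $w=\sqrt a\,e+\sqrt b\,e'$ has $p=b$. Hence $P(a)=-\frac23\MTW(u,v,w)\le0$.

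(ii)$\Rightarrow$(iii). Since $B'(0)=0$, we have $\delta(z)=\int_0^1\gamma(tz)\,dt\le0$.

(iii)$\Rightarrow$(i). An affine function on an interval is largest at an end, so $-\frac23\MTW(u,v,w)\le\max\{L(a),P(a)\}\le0$.

In each of the three implications, a strict hypothesis makes the final inequality strict.
\end{proof}

\begin{rem}[The endpoint]
In \cite{LeLi}, $l$ is defined on $\Real$ and the inequalities are written on the closed interval $[0,|l'(D)|]$. The right endpoint corresponds to no pair outside the cut locus. If $D=\infty$, or if $K=1$ and $D=\pi$, the four functions are not defined there. Otherwise the weak inequalities extend to it by continuity, so the two formulations agree.

The strict inequalities, however, have to be read on the half-open interval. For example, let $K=0$ and $h(z)=z+z^3$, so that $B=(1+z^2)^{-1}$. They hold near $0$, since $B''(0)<0$, and fail at $1/\sqrt3$, where $\gamma=0$. Let $z_*$ be the first point at which they fail. On a flat torus of diameter $h(z_*)$, Theorem \ref{main} gives \textbf{(A3s)} outside the cut locus, although $|l'(D)|=z_*$.
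\end{rem}

\begin{rem}[Two inequalities suffice]
The condition on $\beta$ is redundant as well. Put $m=z/S(h)$. From $(S'/S)'=-1/S^2$ we get $A(B-zB')=m^2$. Taking logarithmic derivatives, and using $m'/m=(A-B)/(zA)$, gives $\beta=(A/m)^2\gamma$. Since $A/m>0$, condition (ii) is equivalent to
\[
\gamma\le0,\qquad \alpha+\delta+2(A/m)\gamma\le0,
\]
and likewise with strict inequalities.
\end{rem}

\section{Examples on space forms}

\begin{proof}[Proof of Theorem \ref{eg1}]
With $z=l'(r)$ we have $A=l''(r)$ and $B=l'(r)S'(r)/S(r)$. This gives the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|c|c|c|c|r}
K&l(r)&z&A&B&C\\ \hline
-1&-\cosh r&-\sinh r&-\sqrt{1+z^2}&-\sqrt{1+z^2}&0\\
-1&-\log(1+\cosh r)&-\tanh\frac r2&-\frac12(1-z^2)&-\frac12(1+z^2)&1\\
-1&\pm\log\cosh r&\pm\tanh r&\pm(1-z^2)&\pm1&\mp1\\
1&-\log(1+\cos r)&\tan\frac r2&\frac12(1+z^2)&\frac12(1-z^2)&1
\end{array}
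\]
In each row $l''=A$ never vanishes, and $C$ is constant. So $\alpha=\gamma$ and $\beta=\delta$ by \eqref{coeff}. All four functions vanish in the third row. In the other rows $B''<0$, so all four are negative. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eg2}]
Let $l_\eps(r)=r^2/2-\eps r^4$. For $l_1$ we have $B=l_1'(r)/r=1-4r^2=1-4z^2+O(z^4)$ near $0$. Thus $\alpha,\beta,\gamma,\delta$ equal $-8$ at $0$ and are negative nearby. By Theorem \ref{main}, there is an $R>0$ such that $l_1(|x-y|)$ satisfies \textbf{(A3s)} for $|x-y|<R$. This condition is preserved by dilations and by multiplying the cost by a positive constant. Since $l_\eps(r)=\eps^{-1}l_1(\sqrt\eps\,r)$, any $\eps<R^2/\rho^2$ works.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{basic}]
By Whitney's theorem \cite{Wh}, a smooth even function of $r$ is a smooth function of $r^2$. Since $d^2$ is smooth outside the cut locus, $c$ is smooth on $N$.

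Write $y=\exp_x\xi$ with $\xi$ in the open injectivity domain of $x$, on which $\exp_x$ is a diffeomorphism. The first variation formula gives
\[
v=-\nabla_xc(x,y)=\frac{l'(|\xi|)}{|\xi|}\,\xi,\qquad\text{that is,}\qquad \xi=\frac{h(|v|)}{|v|}\,v .
\]
The functions $l'(r)/r$ and $h(z)/z$ are smooth and even. So these formulas define mutually inverse smooth maps between the balls $|\xi|<R$ and $|v|<Z$. This proves the claim about $y\mapsto v$, and shows that $|v|=|l'(d(x,y))|$.

Finally, if $0\le r<R$, there is a minimizing geodesic longer than $r$. Its initial point and its point at distance $r$ form a pair in $N$. Hence $|v|$ takes every value in $[0,Z)$.
\end{proof}

\end{document}
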